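\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue,
  urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ev}{ev}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\ssm}{\smallsetminus}

\begin{document}

\title[Gauge transformations and Gromov-Witten varieties]
{Gauge transformations and projected Gromov-Witten varieties}
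\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Buch, Chaput, Mihalcea, and Perrin proved that the rational curves
  of a given degree joining two opposite Schubert varieties in a
  cominuscule space sweep out a projected Richardson variety, and that
  the evaluation map onto this variety is cohomologically trivial.  We
  give a short proof which is the same for all Lie types and all
  degrees.  It needs neither the `quantum equals classical'
  construction nor the rationality of 3-point Gromov-Witten varieties.
  Instead we use an explicit gauge transformation that moves the third
  marked point of a curve and preserves the Schubert conditions at the
  other two.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a simple complex algebraic group and $X = G/P$ one of its
flag varieties.  Fix an effective degree $d$ and opposite Schubert
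varieties $X_u$ and $X^v$, stable under opposite Borel subgroups $B$
and $B^-$.  The {\em Gromov-Witten variety\/} $M_d(X_u,X^v)$ consists
of the 3-pointed stable maps to $X$ of genus zero and degree $d$ whose
first two marked points land in $X_u$ and $X^v$.  Evaluation at the
remaining point gives a surjection
\begin{equation}\label{eqn:res}
  \ev_3 : M_d(X_u,X^v) \to \Gamma_d(X_u,X^v)
\end{equation}
onto a closed subvariety of $X$, the {\em projected Gromov-Witten
  variety}.

For cominuscule $X$, Buch, Chaput, Mihalcea, and Perrin
\cite[Thm.~4.1]{BCMP:projected} proved that $\Gamma_d(X_u,X^v)$, if
not empty, is a projected Richardson variety, and that \eqref{eqn:res}
is cohomologically trivial.  They deduced that the $K$-theoretic
Gromov-Witten invariants of $X$ can be computed on $X$ itself, by the
formula
\[
I_d([\cO_{X_u}],[\cO_{X^v}],\sigma) =
\chi_X([\cO_{\Gamma_d(X_u,X^v)}] \cdot \sigma)
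\quad \text{for } \sigma \in K(X) \,.
\]
The cohomological version for Grassmannians is due to Knutson, Lam,
and Speyer \cite{KLS:positroid}.  In this paper we give a new proof of
the full theorem of \cite{BCMP:projected}.

The original proof compares $M_d(X_u,X^v)$ with a Richardson variety
in an auxiliary flag variety supplied by the `quantum equals
classical' construction \cite{BKT, CMP:minuscule, BM, CP}.  It relies
on the rationality of the space of curves through three points, which
was established in \cite{BM, CP} using the classification of
cominuscule spaces.  Curves of degree 3 in the Cayley plane require a
further argument, based on the theorem of Graber, Harris, and Starr.
A type-uniform treatment of the `quantum equals classical'
construction was later given in \cite{BCMP:positivity} for degrees up
to the diameter of $X$; for larger degrees that paper refers to
\cite{BM, CP}.

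We use none of these results.  The idea is to move the third marked
point of a curve $f : \P^1 \to X$ without disturbing the two Schubert
conditions.  Translations are too rigid for this, since $B \cap B^-$
is only a torus.  We therefore replace $f(t)$ with $g(t).f(t)$, where
$g(t) \in G$ lies in $B$ at the first marked point, lies in $B^-$ at
the second, and has a pole at the third.  When $X$ is cominuscule, a
simple pole in the unipotent radical of the stabilizer of $\ev_3(f)$
generically does no harm.  Such transformations suffice to move
$\ev_3(f)$ through a dense subset of its projected Richardson stratum,
which identifies $\Gamma_d(X_u,X^v)$ with the closure of a stratum.
Their inverses retract an open subset of $M_d(X_u,X^v)$ onto an open
subset of a general fiber of \eqref{eqn:res}, so this fiber inherits
unirationality from the total space.

Besides standard facts, we quote three results: a theorem of Koll\'ar
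\cite{kollar}, the description of the singularities of projected
Richardson varieties \cite{BC, KLS:projections}, and the fact that
$M_d(X_u,X^v)$ is unirational with rational singularities
\cite{BCMP:finiteness}.  All three are also inputs to the original
proof, and none of them involves the cominuscule condition.  The
original method does give some information beyond the theorem that
ours does not, namely explicit Weyl group elements that define
$\Gamma_d(X_u,X^v)$ as a projected Richardson variety (outside the
exceptional case above).

Several of the ideas used here have precedents.  Multiplying a
rational curve by a loop in $G$ is the mechanism behind the symmetries
of quantum cohomology found by Agnihotri and Woodward \cite{AW} and
Belkale \cite{belkale}; see also \cite{seidel, CMP:affine}.  Our
transformations are conjugates of constant translations by such a
loop.  They were suggested by the relation between projected
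Richardson varieties and affine Schubert varieties, due to Knutson,
Lam, and Speyer \cite{KLS:positroid} and He and Lam \cite{HL}.
Deducing unirationality of a fiber from unirationality of the total
space is a technique from \cite[\S3]{BCMP:finiteness}.  In Remark~3.4
of that paper it is applied to 3-point Gromov-Witten varieties using
constant translations, which requires a splitting of the $G$-action on
$X^3$ that does not exist for Lagrangian Grassmannians.

Section~\ref{sec:ctriv} puts Koll\'ar's theorem in a convenient form,
and Section~\ref{sec:projrich} proves a factorization lemma for
projected Richardson strata.  The main theorem is stated in
Section~\ref{sec:projgw}.  Section~\ref{sec:gauge} introduces the
gauge transformations and gives the proof.  Finally,
Section~\ref{sec:larger} shows that the same argument applies to
curves in any flag variety that projects to a cominuscule one.

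\section{Cohomologically trivial maps}\label{sec:ctriv}

All varieties are reduced and defined over $\C$.  A variety is {\em
  unirational\/} if it is irreducible and is dominated by an open
subset of a projective space.  This property passes to non-empty open
subsets and to images under surjective morphisms.

\begin{defn}
  We call a morphism $\varphi : M \to \Gamma$ {\em cohomologically
    trivial\/} when $\varphi_* \cO_M = \cO_\Gamma$ and all higher
  direct images of $\cO_M$ vanish.
\end{defn}

A variety with {\em rational singularities\/} is one for which some,
and hence every, resolution of singularities is cohomologically
trivial.  Such a variety is normal.

\begin{thm}[{Koll\'ar \cite[Thm.~7.1]{kollar}}]\label{thm:kollar}
  Let $\psi : \wt M \to \Gamma$ be a surjective morphism of
  irreducible projective varieties, where $\wt M$ is non-singular and
  $\Gamma$ has rational singularities.  If the general fibers $Z$ of
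  $\psi$ are connected and satisfy $H^i(Z,\cO_Z) = 0$ for $i>0$, then
  $\psi$ is cohomologically trivial.
\end{thm}

Koll\'ar places the hypothesis on the geometric generic fiber, which
is equivalent by generic base change.  The equality
$\psi_* \cO_{\wt M} = \cO_\Gamma$ comes from Stein factorization.  The
next statement is a variant of \cite[Thm.~3.1]{BM}.

\begin{cor}\label{cor:ctriv}
  Let $\varphi : M \to \Gamma$ be a surjective morphism of irreducible
  projective varieties with rational singularities.  Suppose that $M$
  has a dense open subset $M'$ such that all non-empty fibers of
  $M' \to \Gamma$ are unirational.  Then the general fibers of
  $\varphi$ are unirational, and $\varphi$ is cohomologically trivial.
\end{cor}
\begin{proof}
  Choose a projective resolution $\mu : \wt M \to M$.  After shrinking
  $M'$ we may assume that $\mu$ is an isomorphism over $M'$.  Set
  $E = \wt M \ssm \mu^{-1}(M')$.  For general $z \in \Gamma$, the
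  fiber $Z = (\varphi\mu)^{-1}(z)$ is non-singular of pure dimension
  $\dim M - \dim \Gamma$, and $Z \cap E$ has smaller dimension because
  $\dim E < \dim M$.  So $Z \ssm E \cong M' \cap \varphi^{-1}(z)$ is
  dense in $Z$.  Hence $Z$ and its image $\varphi^{-1}(z)$ are
  unirational, and $H^i(Z,\cO_Z) = 0$ for $i>0$ by
  \cite[Cor.~4.18]{debarre}.  Theorem~\ref{thm:kollar} shows that
  $\varphi\mu$ is cohomologically trivial.  Since $M$ has rational
  singularities, the Leray spectral sequence gives
  $R^i \varphi_* \cO_M = R^i(\varphi\mu)_* \cO_{\wt M}$ for all
  $i \geq 0$.
\end{proof}

\section{Projected Richardson varieties}\label{sec:projrich}

In this section $X = G/P$ is any flag variety.  The center of $G$ acts
trivially on $X$, so we take $G$ to be of adjoint type.  Fix a maximal
torus and a Borel subgroup $T \subset B \subset P$, with opposite
Borel subgroup $B^-$ and Weyl group $W$.  Write $P = U \rtimes L$,
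where $U$ is the unipotent radical and $L$ is the Levi subgroup
containing $T$.  For $x = g.P \in X$ we let $U_x = g U g^{-1}$ be the
unipotent radical of the stabilizer of $x$.  The Schubert varieties
indexed by $u \in W$ are $X_u = \ov{Bu.P}$ and $X^u = \ov{B^-u.P}$.

Let $\rho : F = G/B \to X$ be the projection.  A non-empty
intersection $F_a \cap F^b$ with $a,b \in W$ is a {\em Richardson
  variety}.  It is irreducible \cite{richardson}, and its image
$\rho(F_a \cap F^b)$ is a {\em projected Richardson variety}.

\begin{thm}[\cite{BC, KLS:projections}]\label{thm:projrich}
  Every projected Richardson variety is Cohen-Macaulay with rational
  singularities.
\end{thm}

Let $W^P \subset W$ be the set of shortest representatives of the
cosets in $W/W_P$, where $W_P$ is the Weyl group of $L$.  An element
$a \in W^P$ sends the positive roots of $L$ to positive roots.  This
means that
\begin{equation}\label{eqn:minrep}
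  a (B \cap L) a^{-1} \subset B \,,
\end{equation}
and it implies that $\rho$ maps the cell $Ba.B$ isomorphically onto
$Ba.P$.  It follows that $X$ is the disjoint union of the locally
closed subsets
\[
\Pi_{a,b} = \rho(Ba.B \cap B^-b.B) \,, \qquad a \in W^P,\ b \in W \,,
\]
and that $\rho : Ba.B \cap B^-b.B \to \Pi_{a,b}$ is an isomorphism.
We refer to the non-empty sets $\Pi_{a,b}$ as the {\em strata\/} of
$X$; this is the stratification of Lusztig and Rietsch, see
\cite{KLS:projections}.  Since $Ba.B \cap B^-b.B$ is open in
$F_a \cap F^b$, each stratum is irreducible and its closure is a
projected Richardson variety.

\begin{lemma}\label{lemma:factor}
  Let $\Pi \subset X$ be a stratum and let $x \in \Pi$.  There are
  morphisms $c : \Pi \to B^-$ and $n : \Pi \to U_x$ with
  $c(x) = n(x) = 1$, such that
  \[
  c(z).x = z \quad \text{and} \quad c(z)\, n(z) \in B
  \qquad \text{for all } z \in \Pi \,.
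  \]
\end{lemma}
\begin{proof}
  Write $\Pi = \Pi_{a,b}$, and let $\wt z \in Ba.B \cap B^-b.B$ be the
  point above $z \in \Pi$.  The cells $Ba.B$ and $B^-b.B$ are
  principal homogeneous spaces for unipotent subgroups of $B$ and
  $B^-$, respectively.  So there are morphisms $\beta : \Pi \to B$ and
  $c : \Pi \to B^-$ with $\beta(x) = c(x) = 1$ and
  $\beta(z).\wt x = \wt z = c(z).\wt x$.  In particular, $c(z).x = z$.

  Write $\wt x = g.B$ with $g \in Ba$.  Since
  $B = U \rtimes (B \cap L)$, the stabilizer of $\wt x$ is
  $U_x \rtimes H$, where $H = g(B \cap L)g^{-1}$.  We have
  $H \subset B$ by \eqref{eqn:minrep}.  As $c(z)^{-1}\beta(z)$ fixes
  $\wt x$, there are unique morphisms $n : \Pi \to U_x$ and
  $h : \Pi \to H$ such that $c(z)^{-1}\beta(z) = n(z)h(z)$.  Then
  $n(x) = 1$ and $c(z)n(z) = \beta(z)h(z)^{-1} \in B$.
\end{proof}

\section{Projected Gromov-Witten varieties}\label{sec:projgw}

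For an effective degree $d \in H_2(X;\Z)$, let $M_d = \Mb_{0,3}(X,d)$
be the space of stable maps \cite{FP}, with evaluation maps
$\ev_1, \ev_2, \ev_3$.  It is a projective variety, and the maps with
irreducible domain form a dense open subset $M_d^\circ$.  Such a
domain has a unique coordinate $t$ in which the marked points are $1$,
$\infty$, $0$, in this order.  We thereby identify $M_d^\circ$ with
the variety of morphisms $f : \P^1 \to X$ of degree $d$, so that
\[
\ev_1(f) = f(1) \,, \qquad \ev_2(f) = f(\infty) \,, \qquad
\ev_3(f) = f(0) \,.
\]
For $u,v \in W$ we put
$M_d(X_u,X^v) = \ev_1^{-1}(X_u) \cap \ev_2^{-1}(X^v)$ and
$\Gamma_d(X_u,X^v) = \ev_3(M_d(X_u,X^v))$.

\begin{prop}[{\cite[Cor.~3.1 and Cor.~3.3]{BCMP:finiteness}}]
  \label{prop:twopoint}
  Let $X$ be any flag variety.  If $M_d(X_u,X^v)$ is not empty, then
  it is unirational and has rational singularities.
\end{prop}

We also note that a non-empty variety $M_d(X_u,X^v)$ always meets
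$M_d^\circ$.  Indeed, since $BB^-$ is dense in $G$, a general pair of
translates $(g_1.X_u, g_2.X^v)$ has the form $(g.X_u, g.X^v)$.
Kleiman's theorem \cite{kleiman}, for the action of $G \times G$ on
$X \times X$, therefore applies to $X_u \times X^v$ and any $G$-stable
subvariety of $M_d$.  Applied to $M_d$ and to $M_d \ssm M_d^\circ$, it
shows that $M_d(X_u,X^v) \ssm M_d^\circ$ has smaller dimension than
$M_d(X_u,X^v)$.

From now on $X$ is {\em cominuscule}.  Thus $P$ is the maximal
parabolic subgroup attached to a simple root $\ga$ that has
coefficient one in the highest root.  We will prove the following
result, which is \cite[Thm.~4.1]{BCMP:projected} together with an
assertion about the fibers.

\begin{thm}\label{thm:main}
  Let $X$ be cominuscule, let $d \geq 0$, and let $u,v \in W$ satisfy
  $\Gamma_d(X_u,X^v) \neq \emptyset$.\smallskip

  \noindent{\rm(a)} $\Gamma_d(X_u,X^v)$ is a projected Richardson
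  variety, and hence is Cohen-Macaulay with rational
  singularities.\smallskip

  \noindent{\rm(b)} The map
  $\ev_3 : M_d(X_u,X^v) \to \Gamma_d(X_u,X^v)$ has unirational general
  fibers and is cohomologically trivial.
\end{thm}

\section{Gauge transformations}\label{sec:gauge}

Let $U^-$ be the unipotent radical of the parabolic subgroup opposite
to $P$.  The map $\eta \mapsto \exp(\eta).P$ identifies $\Lie(U^-)$
with an open neighborhood of $1.P$ in $X$.  Let $\la : \C^* \to T$ be
the cocharacter with $\ga(\la(t)) = t^{-1}$ on which all other simple
roots are trivial.  Because $X$ is cominuscule, $\ga$ has coefficient
one in every root of $U$.  So $\la(t)$ acts on $\Lie(U^-)$ as the
scalar $t$, and on $\Lie(U)$ as the scalar $t^{-1}$.

After translating, we obtain for each point $x \in X$ an open
neighborhood $V$ of $x$, identified with a vector space with origin
$x$, and a cocharacter $\la : \C^* \to G$, such that
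\begin{equation}\label{eqn:scale}
  \la(t).y = t\,y \qquad \text{and} \qquad
  \la(t) \exp(\xi) \la(t)^{-1} = \exp(\xi/t)
\end{equation}
for all $y \in V$ and $\xi \in \Lie(U_x)$.  This is our only use of
the cominuscule condition.

Recall that $\exp : \Lie(U_x) \to U_x$ is an isomorphism of varieties.
Given $n = \exp(\xi) \in U_x$ and a morphism $f : \P^1 \to X$, we
define the {\em gauge transform\/} $n * f : \P^1 \to X$ to be the
unique morphism satisfying
\[
(n * f)(t) = \exp(\xi/t).f(t) \qquad \text{for } t \in \P^1 \ssm \{0\} \,.
\]
The definition gives
\begin{equation}\label{eqn:values}
  1 * f = f \,, \qquad (n*f)(1) = n.f(1) \,, \qquad
  (n*f)(\infty) = f(\infty) \,.
\end{equation}
Set $N_x = \{ f \in M_d^\circ \mid f(0) = x \}$.

\begin{lemma}\label{lemma:gauge}
  There is an open subset $D \subset U_x \times N_x$ containing
  $\{1\} \times N_x$, such that $(n,f) \mapsto n * f$ defines a
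  morphism $D \to N_x$.
\end{lemma}
\begin{proof}
  The pairs $(f,t) \in N_x \times \A^1$ with $f(t) \in V$ form an open
  neighborhood $\Omega$ of $N_x \times \{0\}$.  The vector-valued
  regular function $f(t)$ on $\Omega$ vanishes where $t=0$.  Hence
  $f(t)/t$ extends to a morphism $\Omega \to V$, whose value at
  $(f,0)$ is the derivative $f'(0)$.  Set
  \[
  D' = \{ (n,f) \in U_x \times N_x \mid n.f'(0) \in V \} \,,
  \]
  where $n$ acts on $f'(0)$ as a point of $V \subset X$.  This set is
  open and contains $\{1\} \times N_x$.

  The conditions $(f,t) \in \Omega$ and $n.(f(t)/t) \in V$ define an
  open neighborhood of $D' \times \{0\}$ in $D' \times \A^1$.  At the
  points of this neighborhood with $t \neq 0$, we obtain from
  \eqref{eqn:scale} that
  \[
  (n*f)(t) \ = \ \la(t)\, n\, \la(t)^{-1}.f(t) \ = \
  t\, \big( n.(f(t)/t) \big) \,.
  \]
  The last expression is regular on the whole neighborhood, and it
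  takes the value $x$ when $t=0$.  On $D' \times (\P^1 \ssm \{0\})$
  the map $(n,f,t) \mapsto (n*f)(t)$ is regular by definition.  It is
  therefore a morphism $D' \times \P^1 \to X$ that sends
  $D' \times \{0\}$ to $x$.  In particular, the degree of $n * f$ is
  locally constant on $D'$, and it equals $d$ when $n = 1$.  Take $D$
  to be the open subset of $D'$ where this degree is $d$.
\end{proof}

\begin{example}
  For $X = \Gr(m,m+k)$, the chart $V$ is the space of $k \times m$
  matrices, $\xi$ is an $m \times k$ matrix, and
  $\exp(\xi).y = y(1+\xi y)^{-1}$.  Thus
  \[
  (\exp(\xi) * f)(t) = f(t) \big( 1 + \xi f(t)/t \big)^{-1} \,,
  \]
  and $D'$ is given by $\det(1 + \xi f'(0)) \neq 0$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Write $M = M_d(X_u,X^v)$ and $\Gamma = \Gamma_d(X_u,X^v)$.  These
  projective varieties are irreducible by
  Proposition~\ref{prop:twopoint}.  Since there are finitely many
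  strata, all locally closed, one stratum $\Pi$ meets $\Gamma$ in a
  dense open subset of $\Gamma$.  Then $\Gamma \subset \ov\Pi$, and
  \[
  M' = \{ f \in M \cap M_d^\circ \mid f(0) \in \Pi \}
  \]
  is a dense open subset of $M$.  Let $x \in \Pi$ be any point for
  which the fiber $M'_x = M \cap N_x$ of $\ev_3 : M' \to \Gamma$ is
  not empty.  For this point, choose $c : \Pi \to B^-$ and
  $n : \Pi \to U_x$ as in Lemma~\ref{lemma:factor}, and $D$ as in
  Lemma~\ref{lemma:gauge}.\smallskip

  (a) Fix $f \in M'_x$.  The points $z \in \Pi$ with $(n(z),f) \in D$
  form an open subset of $\Pi$.  It contains $x$ and is therefore
  dense.  For such a point $z$, the curve $f_z = c(z).(n(z) * f)$ has
  degree $d$ and satisfies $f_z(0) = c(z).x = z$.  Since
  $c(z)n(z) \in B$ and $c(z) \in B^-$, we obtain from
  \eqref{eqn:values} that
  \[
  f_z(1) = c(z)n(z).f(1) \in X_u \qquad \text{and} \qquad
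  f_z(\infty) = c(z).f(\infty) \in X^v \,.
  \]
  So $f_z \in M$ and $z \in \Gamma$.  We conclude that
  $\Gamma = \ov\Pi$ is a projected Richardson variety, and
  Theorem~\ref{thm:projrich} gives the rest of (a).\smallskip

  (b) We now run this construction backwards.  For $f \in M'$ write
  $z = f(0)$, so that $c(z)^{-1}.f \in N_x$.  Let $S \subset M'$ be
  the open subset where $(n(z)^{-1}, c(z)^{-1}.f) \in D$, and define a
  morphism $r : S \to N_x$ by
  \[
  r(f) = n(z)^{-1} * (c(z)^{-1}.f) \,.
  \]
  Using \eqref{eqn:values} again, we find
  \[
  r(f)(1) = (c(z)n(z))^{-1}.f(1) \in X_u \qquad \text{and} \qquad
  r(f)(\infty) = c(z)^{-1}.f(\infty) \in X^v \,,
  \]
  so $r$ maps $S$ into $M'_x$.  Since $c(x) = n(x) = 1$, each
  $f \in M'_x$ belongs to $S$ and satisfies $r(f) = f$.  Thus $M'_x$
  is the image of a non-empty open subset of the unirational variety
  $M$, and so is unirational.  This holds for every non-empty fiber of
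  $M' \to \Gamma$.  Finally, $M$ and $\Gamma$ have rational
  singularities by Proposition~\ref{prop:twopoint} and part (a), so
  (b) follows from Corollary~\ref{cor:ctriv}.
\end{proof}

\section{Larger flag varieties}\label{sec:larger}

It was observed in \cite{BCMP:projected} that the map \eqref{eqn:res}
resembles the projection $\rho : R \to \rho(R)$ of a Richardson
variety $R \subset G/B$, which is also cohomologically trivial
\cite{BC, KLS:projections}.  For cominuscule $X$, our argument treats
both maps at once.  Let $Q$ be a parabolic subgroup with
$B \subset Q \subset P$, set $Y = G/Q$, and let $\pi : Y \to X$ be the
projection.  The two maps correspond to the cases $Q = P$ and
$(Q,d) = (B,0)$ of the following statement.

\begin{thm}
  Let $X$ be cominuscule, let $d \in H_2(Y;\Z)$ be effective, and let
  $u,v \in W$ satisfy $M_d(Y_u,Y^v) \neq \emptyset$.  Then
  $\pi(\Gamma_d(Y_u,Y^v))$ is a projected Richardson variety in $X$,
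  and the map
  $\pi \circ \ev_3 : M_d(Y_u,Y^v) \to \pi(\Gamma_d(Y_u,Y^v))$ has
  unirational general fibers and is cohomologically trivial.
\end{thm}
\begin{proof}
  Define $n * f$ for $f : \P^1 \to Y$ by the same formula as before,
  and let $N_x$ be the variety of such maps of degree $d$ with
  $\pi(f(0)) = x$.  We claim that Lemma~\ref{lemma:gauge} remains
  true.  It is enough to consider $x = 1.P$ and $V = \Lie(U^-)$.  The
  map $(\eta,y) \mapsto \exp(\eta).y$ identifies $V \times P/Q$ with
  $\pi^{-1}(V)$.  Since $\la(t)$ is central in $L$, it acts trivially
  on $P/Q = L/(L \cap Q)$, so $\la(t).(\eta,y) = (t\eta,y)$.  The
  proof of Lemma~\ref{lemma:gauge} therefore applies with
  $\pi^{-1}(V)$ in place of $V$, when multiplication and division by
  $t$ are performed on the first coordinate only; the value at $t=0$
  then lies in $\pi^{-1}(x)$.  This proves the claim.
  Proposition~\ref{prop:twopoint} and the observation after it hold
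  for $Y$.  We can now repeat the proof of Theorem~\ref{thm:main} with
  $Y_u$, $Y^v$, and $\pi \circ \ev_3$ in place of $X_u$, $X^v$, and
  $\ev_3$, still taking $\Pi$ to be a stratum of $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW}
S.~Agnihotri and C.~Woodward, \emph{Eigenvalues of products of unitary
  matrices and quantum Schubert calculus}, Math. Res. Lett.
  \textbf{5} (1998), 817--836.

\bibitem{belkale}
P.~Belkale, \emph{Transformation formulas in quantum cohomology},
  Compos. Math. \textbf{140} (2004), 778--792.

\bibitem{BC}
S.~Billey and I.~Coskun, \emph{Singularities of generalized Richardson
  varieties}, Comm. Algebra \textbf{40} (2012), 1466--1495.

\bibitem{BCMP:finiteness}
A.~S. Buch, P.-E. Chaput, L.~C. Mihalcea, and N.~Perrin,
  \emph{Finiteness of cominuscule quantum $K$-theory}, Ann. Sci. \'Ec.
  Norm. Sup\'er. (4) \textbf{46} (2013), 477--494.

\bibitem{BCMP:projected}
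A.~S. Buch, P.-E. Chaput, L.~C. Mihalcea, and N.~Perrin,
  \emph{Projected Gromov-Witten varieties in cominuscule spaces},
  Proc. Amer. Math. Soc. \textbf{146} (2018), 3647--3660;
  arXiv:1312.2468.

\bibitem{BCMP:positivity}
A.~S. Buch, P.-E. Chaput, L.~C. Mihalcea, and N.~Perrin,
  \emph{Positivity of minuscule quantum $K$-theory}, arXiv:2205.08630,
  version of March 2026.

\bibitem{BKT}
A.~S. Buch, A.~Kresch, and H.~Tamvakis, \emph{Gromov-Witten invariants
  on Grassmannians}, J. Amer. Math. Soc. \textbf{16} (2003), 901--915.

\bibitem{BM}
A.~S. Buch and L.~C. Mihalcea, \emph{Quantum $K$-theory of
  Grassmannians}, Duke Math. J. \textbf{156} (2011), 501--538.

\bibitem{CMP:minuscule}
P.-E. Chaput, L.~Manivel, and N.~Perrin, \emph{Quantum cohomology of
  minuscule homogeneous spaces}, Transform. Groups \textbf{13} (2008),
  47--89.

\bibitem{CMP:affine}
P.-E. Chaput, L.~Manivel, and N.~Perrin, \emph{Affine symmetries of
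  the equivariant quantum cohomology ring of rational homogeneous
  spaces}, Math. Res. Lett. \textbf{16} (2009), 7--21.

\bibitem{CP}
P.-E. Chaput and N.~Perrin, \emph{Rationality of some Gromov-Witten
  varieties and application to quantum $K$-theory}, Commun. Contemp.
  Math. \textbf{13} (2011), 67--90.

\bibitem{debarre}
O.~Debarre, \emph{Higher-dimensional algebraic geometry},
  Universitext, Springer-Verlag, New York, 2001.

\bibitem{FP}
W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum
  cohomology}, Algebraic geometry---Santa Cruz 1995, Proc. Sympos.
  Pure Math., vol.~62, Amer. Math. Soc., Providence, RI, 1997,
  pp.~45--96.

\bibitem{HL}
X.~He and T.~Lam, \emph{Projected Richardson varieties and affine
  Schubert varieties}, Ann. Inst. Fourier (Grenoble) \textbf{65}
  (2015), 2385--2412.

\bibitem{kleiman}
S.~L. Kleiman, \emph{The transversality of a general translate},
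  Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{KLS:positroid}
A.~Knutson, T.~Lam, and D.~Speyer, \emph{Positroid varieties: juggling
  and geometry}, Compos. Math. \textbf{149} (2013), 1710--1752.

\bibitem{KLS:projections}
A.~Knutson, T.~Lam, and D.~Speyer, \emph{Projections of Richardson
  varieties}, J. Reine Angew. Math. \textbf{687} (2014), 133--157.

\bibitem{kollar}
J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves. I}, Ann.
  of Math. (2) \textbf{123} (1986), 11--42.

\bibitem{richardson}
R.~W. Richardson, \emph{Intersections of double cosets in algebraic
  groups}, Indag. Math. (N.S.) \textbf{3} (1992), 69--77.

\bibitem{seidel}
P.~Seidel, \emph{$\pi_1$ of symplectic automorphism groups and
  invertibles in quantum homology rings}, Geom. Funct. Anal.
  \textbf{7} (1997), 1046--1095.

\end{thebibliography}

\end{document}
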